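\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Con}{\mathrm{C}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title[A short proof of the LIL for the KPZ fixed point]{A short proof of the long and short time laws of iterated logarithms for the KPZ fixed point}
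\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three laws of iterated logarithms that Das, Ghosal and Lin established for the KPZ fixed point: two as $t\to\infty$, for non-random and for Brownian initial data, and one for the temporal increments at $t=1$. The argument is the classical one for Brownian motion, supplemented by a maximal inequality for the directed landscape and a first moment bound on differences of spatial increments. Besides the definition and symmetries of the landscape, it uses only the Tracy--Widom tails, the quadrangle inequality and the invariance of Brownian motion. It also shows that one null set serves for all initial data obeying the growth conditions, and it gives the long-time constant for Brownian data of any variance.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
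The KPZ fixed point, constructed in \cite{MQR21}, is the Markov process that is expected to describe the large scale fluctuations of growth models in the Kardar--Parisi--Zhang (KPZ) class. By \cite{NQR20}, it can be run from all initial data at once, with the directed landscape of \cite{DOV22} as the common noise. We take this representation as our definition.

\begin{definition}[Directed landscape]\label{def:dl}
The directed landscape $\cl$ is the random continuous function on $\{(x,s;y,t)\in\R^4:s<t\}$ whose law is determined by two requirements. First, almost surely,
\begin{equation}\label{eq:comp}
\cl(x,r;y,t)=\max_{z\in\R}\{\cl(x,r;z,s)+\cl(z,s;y,t)\}\qquad\text{for all }x,y\in\R,\ r<s<t.
\end{equation}
Second, for disjoint intervals $(s_i,t_i)$, the functions $\cl(\cdot,s_i;\cdot,t_i)$ are independent Airy sheets of scales $(t_i-s_i)^{1/3}$. The properties of the Airy sheet that we need are listed in Section~\ref{sec:facts}.
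\end{definition}

\begin{definition}[KPZ fixed point]
An initial datum is a function $\h_0:\R\to\R\cup\{-\infty\}$ that is not identically $-\infty$. The KPZ fixed point started from it is
\[
\h_t(y):=\sup_{x\in\R}\{\h_0(x)+\cl(x,0;y,t)\},\qquad t>0.
\]
\end{definition}

The \emph{narrow wedge} is the datum equal to $0$ at the origin and to $-\infty$ elsewhere. Throughout, $\B$ is a two-sided Brownian motion with $\B(0)=0$ and $\operatorname{Var}\B(x)=2|x|$, independent of $\cl$.

\subsection{Main results}
Das, Ghosal and Lin \cite[Theorems 1.3--1.5]{DGL22} proved three laws of iterated logarithms (LIL) for $t\mapsto\h_t(0)$. We reprove all three, in slightly stronger forms. The first two concern large times.

\begin{theorem}[Long-time LIL under square root growth]\label{thm:longa}
Almost surely, every initial datum such that $\sup_x\h_0(x)/\sqrt{1+|x|}<\infty$, the narrow wedge included, satisfies
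\[
\limsup_{t\to\infty}\frac{\h_t(0)}{t^{1/3}(\log\log t)^{2/3}}=\Big(\frac34\Big)^{2/3}.
\]
\end{theorem}

\begin{theorem}[Long-time LIL for Brownian data]\label{thm:longb}
Let $\sigma\ge0$ and $\h_0=\sigma\B$. Almost surely,
\[
\limsup_{t\to\infty}\frac{\h_t(0)}{t^{1/3}(\log\log t)^{2/3}}=c_\sigma:=\Big(\frac34\Big)^{2/3}(1+3\sigma^4)^{1/3}.
\]
In particular, the constant for $\h_0=\B$ is $c_1=(3/2)^{2/3}$.
\end{theorem}

For the third law, call an initial datum \emph{subparabolic} if there are $A\in\R$ and $\kappa>0$ with
\begin{equation}\label{eq:subpar}
\h_0(x)\le A+(1-\kappa)x^2\qquad\text{for all }x\in\R.
\end{equation}
The narrow wedge is subparabolic, and so is almost every path of $\B$.

\begin{theorem}[Short-time LIL]\label{thm:short}
Almost surely, every subparabolic initial datum satisfies
\[
\limsup_{\e\downarrow0}\frac{\h_{1+\e}(0)-\h_1(0)}{\e^{1/3}(\log\log\e^{-1})^{2/3}}=\Big(\frac32\Big)^{2/3}.
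\]
\end{theorem}

In \cite{DGL22} the datum is fixed before the null set is chosen, and Brownian data have $\sigma=1$. In Theorems~\ref{thm:longa} and~\ref{thm:short} the datum may depend on the landscape in an arbitrary way.

\subsection{Proof ideas}
The proof in \cite{DGL22} starts from the sharp tail bounds of Ferrari and Vet\H{o} \cite{FV21} and from continuity estimates for $\cl$. It then develops tail bounds for maximizers, a uniform tail bound for temporal increments, spatial and temporal moduli of continuity, and two `landscape replacement' theorems that approximate the height by proxies with more independence. We use none of these results, and we do not recover them. Three observations take their place.

\smallskip
\noindent$\bullet$ \textit{A maximal inequality replaces continuity estimates.} Suppose that $\cl$ is large somewhere in a box. With probability bounded below, both endpoints can be joined at no cost to fixed points just outside the box, through independent parts of the landscape. So the supremum over the box has essentially the upper tail of a single value (Lemma~\ref{lem:max}). Summing exponential moments over boxes then gives the sharp constant $c_\sigma$.

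\smallskip
\noindent$\bullet$ \textit{One route suffices for the lower bound.} We prescribe a starting point and one intermediate point. By \eqref{eq:comp}, this bounds the height from below, along a sparse sequence of times, by independent variables plus negligible errors. Each of these is a constant plus a linear combination of a Gaussian and a Tracy--Widom variable.

\smallskip
\noindent$\bullet$ \textit{All data produce nearly the same profile close to $(0,1)$.} For any two data, the increments $\h_1(y)-\h_1(0)$ differ by at most $|D(y)|$, where $D$ is one of countably many monotone processes with linear mean. A first moment bound gives $D(y)=O(\sqrt{|y|})$ (Proposition~\ref{prop:compare}). Taking one of the data to be $\B$, we see that $\h_1-\h_1(0)$ is a Brownian motion up to an error $O(\sqrt{|y|})$.

\smallskip
The first two arguments treat $t\to\infty$ and $t\downarrow0$ together. They also tolerate a square root perturbation of the datum, whose effect is negligible on the scale of the LIL. Thus all three theorems reduce to one upper and one lower bound for perturbations of $\sigma\B$.

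\subsection{Literature review}
The closest work is \cite{DGL22}, which followed the LIL of Das and Ghosal for the KPZ equation \cite{DG23}. We keep two ideas from the lower bound in \cite{DGL22}: a high peak is produced by one large Brownian value together with one large Tracy--Widom value, and different scales use the Brownian motion on disjoint intervals.

Adapting the classical LIL proof by means of superadditivity, with an Ottaviani-type inequality in time, is Ledoux's approach to point-to-point last passage percolation \cite{Led18}. See \cite{BGHK21,BBBK24} for the subsequent work on that model. Comparing a maximum over endpoints with a single, slightly longer, passage time is a standard device, found for instance in \cite{BSS14}. Lemma~\ref{lem:max} combines these two ideas. The tail exponent behind $c_\sigma$ was predicted by Meerson and Schmidt \cite{MS17} and proved in \cite{FV21}. Proposition~\ref{prop:tail} is a less precise form of the upper bound there, but it includes a supremum over time.

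Comparing local increments with those of a stationary solution goes back to Cator and Pimentel \cite{CP15}, and it enters \cite{DGL22} through Pimentel's paper \cite{Pim21}. The nearest relative of Proposition~\ref{prop:compare} is \cite[Theorem 3]{Pim21}, which bounds the difference of coupled increments in probability, also by monotonicity and a first moment. The monotone process that we use is the difference profile studied in \cite{BGH21}. Sarkar and Vir\'ag \cite{SV21} proved the deeper fact that the increments of $\h_1$ are locally absolutely continuous with respect to Brownian motion; we do not need it.

\subsection*{Outline}
Section~\ref{sec:tools} states the facts we cite, and proves the maximal inequality and a tail estimate. Section~\ref{sec:compare} compares spatial increments. Section~\ref{sec:bounds} contains the two Borel--Cantelli arguments, and Section~\ref{sec:main} deduces the theorems.

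\section{Basic framework and tools}\label{sec:tools}

We write $\Con$ for deterministic finite constants that depend only on the parameters $\sigma$, $\delta$ and $b$ below. Finite constants that may be random, or may depend on the initial data, are written $K$. Both kinds can change from one occurrence to the next. Put $\cs(x,y):=\cl(x,0;y,1)$, and let $\chi$ have the Tracy--Widom GUE law.

\subsection{Standard facts}\label{sec:facts}
The following are all the results on the KPZ class that we use.

\begin{enumerate}[label=(F\arabic*),leftmargin=32pt,itemsep=4pt]
\item\label{F:ind} \textit{Independence and symmetries} \cite[Definition 10.1 and Lemma 10.2]{DOV22}. The restrictions of $\cl$ to time intervals with disjoint interiors are independent. The law of $\cl$ is invariant under time shifts, and under passing to $q\,\cl(q^{-2}x,q^{-3}s;q^{-2}y,q^{-3}t)$ for $q>0$.

\item\label{F:one} \textit{One-point law} \cite{DOV22}. For fixed $x,y$ and $s<t$,
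\[
\cl(x,s;y,t)\eqd(t-s)^{1/3}\chi-\frac{(x-y)^2}{t-s}.
\]

\item\label{F:tail} \textit{Tracy--Widom tails} \cite{RRV11}. We have $\Ex|\chi|<\infty$, and $\Pr(\chi\ge s)=\exp(-(\frac43+o(1))s^{3/2})$ as $s\to\infty$.

\item\label{F:quad} \textit{Quadrangle inequality} (\cite{DOV22}; it is also the argmax comparison of \cite[Section 3]{Pim21} for two narrow wedges). Almost surely, for all $x\le x'$ and $y\le y'$,
\[
\cs(x,y')-\cs(x,y)\le\cs(x',y')-\cs(x',y).
\]

\item\label{F:stat} \textit{Invariance of Brownian motion} (\cite[Theorem 4.5]{MQR21}, with \cite{NQR20}). If $\h_0=\B$, then the process $\h_1(\cdot)-\h_1(0)$ has the law of $\B$.
\end{enumerate}
The last two facts are needed only for Theorem~\ref{thm:short}.

\subsection{A maximal inequality for the directed landscape}
For $k,l\in\Z$ let
\[
M_{k,l}:=\sup\{\cl(x,0;y,t):|x-k|\le1,\ |y-l|\le1,\ 0<t\le1\}.
\]

\begin{lemma}[Maximal inequality]\label{lem:max}
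For each $\delta>0$ there is $\Con=\Con(\delta)$ such that, for all $k,l\in\Z$ and $a\in\R$,
\[
\Pr(M_{k,l}>a)\le\Con\,\Pr\big(\cl(k,-\delta;l,1+\delta)>a\big).
\]
\end{lemma}

\begin{proof}
Let $p:=\Pr(\chi\ge\delta^{-4/3})>0$. By \ref{F:one}, $\Pr(\cl(x,s;y,t)\ge0)\ge p$ whenever $|x-y|\le1$ and $t-s\ge\delta$. Take finitely many triples $(x_i,y_i,t_i)$ from the box defining $M_{k,l}$, numbered so that $t_1\le t_2\le\cdots$. Let $\mathsf A_i$ be the event that $i$ is the first index with $\cl(x_i,0;y_i,t_i)>a$, and let
\[
\mathsf B_i:=\{\cl(k,-\delta;x_i,0)\ge0\}\cap\{\cl(y_i,t_i;l,1+\delta)\ge0\}.
\]
The event $\mathsf A_i$ is determined by the restriction of $\cl$ to $[0,t_i]$, so \ref{F:ind} gives $\Pr(\mathsf A_i\cap\mathsf B_i)\ge p^2\Pr(\mathsf A_i)$. The events $\mathsf A_i\cap\mathsf B_i$ are disjoint, and by \eqref{eq:comp} each of them forces $\cl(k,-\delta;l,1+\delta)>a$. Summing over $i$,
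\[
p^2\,\Pr\big(\max_i\cl(x_i,0;y_i,t_i)>a\big)\le\Pr\big(\cl(k,-\delta;l,1+\delta)>a\big).
\]
Now let the finite set increase to a dense subset of the box, and use the continuity of $\cl$.
\end{proof}

\begin{corollary}[Parabolic decay]\label{cor:decay}
Almost surely, for every $\eta>0$ there is $K$ such that
\[
\cs(x,y)\le K(1+y^2)-(1-\eta)x^2\qquad\text{for all }x,y\in\R.
\]
\end{corollary}

\begin{proof}
Fix a rational $\delta>0$. By Lemma~\ref{lem:max} and \ref{F:one}, each $M_{k,l}$ is almost surely finite, and
\[
\Pr\Big(M_{k,l}>|k|+|l|-\frac{(k-l)^2}{1+2\delta}\Big)\le\Con\,\Pr\big((1+2\delta)^{1/3}\chi>|k|+|l|\big).
\]
This is summable over $\Z^2$ by \ref{F:tail}. By the Borel--Cantelli lemma, almost surely there is $K$ such that
\[
\cs(x,y)\le K(1+|x|+|y|)-\frac{(x-y)^2}{1+2\delta}\le K(1+|x|+|y|)+2|xy|-(1-2\delta)x^2
\]
for all $x,y$. Given $\eta$, choose $\delta<\eta/2$, and bound $K|x|+2|xy|$ by $(\eta-2\delta)x^2$ plus a multiple of $1+y^2$.
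\end{proof}

\subsection{Tail estimate for the running maximum}
For $\sigma\ge0$, $\delta\in(0,\frac14)$ and $T>0$, define
\begin{equation}\label{eq:X}
X_T:=\sup_{x\in\R,\ 0<t\le T}\Big\{\sigma\B(x)+\frac{\delta x^2}{T}+\cl(x,0;0,t)\Big\}.
\end{equation}
The term $\delta x^2/T$ will absorb perturbations of the initial datum.

\begin{proposition}\label{prop:tail}
There is $\Con=\Con(\sigma,\delta)$ such that, for all $s,T>0$,
\[
\Pr\big(X_T>sT^{1/3}\big)\le\Con\exp\big(-\sqrt{1-4\delta}\,(s/c_\sigma)^{3/2}\big).
\]
\end{proposition}

\begin{proof}
By the scale invariance of $\B$ and $\cl$ we may take $T=1$. For $b>0$ and $\lambda,s\ge0$, Young's inequality gives
\begin{equation}\label{eq:young}
\lambda s\le\frac{b\lambda^3}{12}+\frac{4s^{3/2}}{3\sqrt b},\qquad\text{with equality when }\lambda=2\sqrt{s/b}.
\end{equation}
Taking $s=\max(\chi,0)$ and using \ref{F:tail}, we get $\Ex e^{\lambda\chi}\le\Con e^{b\lambda^3/12}$ for each $b>1$. We apply this with $b=(1+3\delta)/(1+2\delta)$, after integrating Lemma~\ref{lem:max} against $\lambda e^{\lambda a}\,da$. For $\lambda>0$ the result is
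\[
\Ex e^{\lambda M_{k,0}}\le\Con\,\Ex\exp\Big(\lambda(1+2\delta)^{1/3}\chi-\frac{\lambda k^2}{1+2\delta}\Big)\le\Con\exp\Big(\frac{(1+3\delta)\lambda^3}{12}-(1-2\delta)\lambda k^2\Big).
\]
Let $\B_k^*:=\max_{|x|\le|k|}\B(x)$. The reflection principle gives $\Ex e^{\lambda\sigma\B_k^*}\le2\,\Ex e^{\lambda\sigma|\B(k)|}\le4e^{\sigma^2\lambda^2|k|}$. Rounding $x$ in \eqref{eq:X} away from zero shows that
\[
X_1\le\sup_{k\in\Z}\{\sigma\B_k^*+\delta k^2+M_{k,0}\}.
\]
Since $\B$ and $\cl$ are independent, it follows that
\[
\Ex e^{\lambda X_1}\le\Con e^{(1+3\delta)\lambda^3/12}\sum_{k\in\Z}e^{-\delta\lambda k^2}\exp\big(\sigma^2\lambda^2|k|-(1-4\delta)\lambda k^2\big).
\]
The last exponent is at most $\sigma^4\lambda^3/(4(1-4\delta))$, and $1+3\delta\le1/(1-4\delta)$. Hence
\[
\Ex e^{\lambda X_1}\le\Con e^{b_*\lambda^3/12}\quad\text{for all }\lambda\ge1,\qquad\text{where }b_*:=\frac{1+3\sigma^4}{1-4\delta}.
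\]
For $s\ge b_*/4$, Markov's inequality with $\lambda=2\sqrt{s/b_*}$ and the equality case of \eqref{eq:young} give $\Pr(X_1>s)\le\Con\exp(-\frac43b_*^{-1/2}s^{3/2})$. This is the claim, because $c_\sigma^{3/2}=\frac34\sqrt{1+3\sigma^4}$. Smaller $s$ are covered by enlarging $\Con$.
\end{proof}

\section{Spatial increments of the KPZ fixed point}\label{sec:compare}

In this section we show that, near the origin, the increments of $\h_1$ depend only weakly on the initial datum.

\begin{proposition}[Comparison of increments]\label{prop:compare}
Almost surely, the following holds for all KPZ fixed points $\h$ and $\g$ driven by $\cl$ and started from subparabolic data. The functions $\h_1$ and $\g_1$ are finite, and there is $K$ such that
\begin{align}
\h_1(y)&\le K(1+y^2)&&\text{for all }y\in\R,\label{eq:global}\\
\big|[\h_1(y)-\h_1(0)]-[\g_1(y)-\g_1(0)]\big|&\le K\sqrt{|y|}&&\text{for all }|y|\le1.\label{eq:local}
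\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1: a bound that involves no initial data.} For positive integers $R$, set
\[
I(x,y):=\cs(x,y)-\cs(x,0),\qquad D_R(y):=I(R,y)-I(-R,y).
\]
By \ref{F:quad}, $I(\cdot,y)$ is monotone for each $y$, and $D_R$ is nondecreasing. Also $D_R(0)=0$. By \ref{F:one} and the integrability of $\chi$,
\[
\Ex D_R(y)=(R+y)^2-(R-y)^2=4Ry.
\]
Therefore the series of nonnegative terms
\[
\Sigma_R:=\sum_{j\ge0}2^{j/2}\big[D_R(2^{-j})-D_R(-2^{-j})\big]
\]
has mean $8R\sum_{j\ge0}2^{-j/2}<\infty$. So almost surely every $\Sigma_R$ is finite. Choosing $j$ with $2^{-j-1}<|y|\le2^{-j}$ and using monotonicity, we obtain
\begin{equation}\label{eq:D}
|D_R(y)|\le\Sigma_R\sqrt{2|y|}\qquad\text{for all }|y|\le1.
\end{equation}

\smallskip
\noindent\textbf{Step 2: a deterministic comparison.} Fix a landscape for which Step 1 and Corollary~\ref{cor:decay} hold, and let $\h_0$ satisfy \eqref{eq:subpar}. The corollary with $\eta=\kappa/2$ gives
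\begin{equation}\label{eq:confine}
\h_0(x)+\cs(x,y)\le K(1+y^2)-\kappa x^2/2,
\end{equation}
which proves \eqref{eq:global}. If $\h_0(z)>-\infty$, then $\h_1$ is bounded below by the continuous function $\h_0(z)+\cs(z,\cdot)$. So $\h_1$ is finite, and \eqref{eq:confine} shows that for all large $R$,
\[
\h_1(y)=\sup_{|x|\le R}\{\h_0(x)+\cs(x,0)+I(x,y)\}\qquad\text{for all }|y|\le1.
\]
For $|x|\le R$, the number $I(x,y)$ lies between $I(-R,y)$ and $I(R,y)$. Without the term $I(x,y)$, the supremum equals $\h_1(0)$. Hence $\h_1(y)-\h_1(0)$ also lies between $I(-R,y)$ and $I(R,y)$. For large $R$ the same is true of $\g_1(y)-\g_1(0)$. The two increments therefore differ by at most $|D_R(y)|$, and \eqref{eq:local} follows from \eqref{eq:D}.
\end{proof}

\section{Iterated logarithm bounds for perturbed Brownian data}\label{sec:bounds}

In this section we treat large and small times together. Fix $\sigma\ge0$, and write
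\[
\phi(t):=t^{1/3}\big(\log|\log t|\big)^{2/3}\qquad\text{for }|\log t|>1.
\]

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Almost surely, the following hold for every initial datum $\h_0$ and every $K>0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=24pt]
\item If $\h_0(x)\le\sigma\B(x)+K(\sqrt{|x|}+1)$ for all $x$, then $\limsup_{t\to\infty}\h_t(0)/\phi(t)\le c_\sigma$.
\item If $\h_0(x)\le\sigma\B(x)+K(\sqrt{|x|}+x^2)$ for all $x$, then $\limsup_{t\downarrow0}\h_t(0)/\phi(t)\le c_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a rational $\delta\in(0,\frac14)$. Put $\gamma:=c_\sigma/(1-4\delta)$ and $T_n:=(1+\delta)^n$ for $n\in\Z$. For large $|n|$, Proposition~\ref{prop:tail} gives
\[
\Pr\big(X_{T_n}>\gamma\phi(T_n)\big)\le\Con|\log T_n|^{-1/(1-4\delta)}\le\Con|n|^{-1/(1-4\delta)}.
\]
This is summable, so almost surely $X_{T_n}\le\gamma\phi(T_n)$ for all large $|n|$.

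The rest is deterministic. Substituting $x=T^{2/3}u$ shows that $\sup_x\{K\sqrt{|x|}-\delta x^2/(2T)\}$ is a constant multiple of $T^{1/3}$. Moreover, $K\le T^{1/3}$ for large $T$, and $Kx^2\le\delta x^2/(2T)$ for small $T$. So there is $K'$ such that
\[
\h_0(x)\le\sigma\B(x)+\frac{\delta x^2}{T}+K'T^{1/3}\qquad\text{for all }x,
\]
provided $T$ is large in case (a), or small in case (b). Let $n\to\infty$ in case (a) and $n\to-\infty$ in case (b). Eventually, for all $t\in(T_{n-1},T_n]$,
\[
\h_t(0)\le X_{T_n}+K'T_n^{1/3}\le(\gamma+\delta)\phi(T_n)\le(\gamma+\delta)(1+\delta)\phi(t).
\]
Letting $\delta\downarrow0$ along the rationals proves both claims.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
There are deterministic sequences $t_n\to\infty$ and $x_n\ge0$, with $\sqrt{x_n}=o(\phi(t_n))$ and with $x_n=0$ if $\sigma=0$, such that almost surely
\[
\limsup_{n\to\infty}\frac{\sigma\B(x_n)+\cl(x_n,0;0,t_n)}{\phi(t_n)}\ge c_\sigma.
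\]
The same statement holds with $t_n\to0$ in place of $t_n\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1: choice of the route.} Let $m:=1+3\sigma^4$, and let $G$ be a standard Gaussian variable independent of $\chi$. By \ref{F:tail} and the Gaussian tail,
\[
q(u):=\Pr\big(G\ge\sigma^2(2u)^{3/2},\ \chi\ge u^2\big)=\exp\big(-(\tfrac43m+o(1))u^3\big)\qquad\text{as }u\to\infty.
\]
For large $n$, let $u_n$ be the largest positive integer with $q(u_n)\ge1/n$. Then $\frac43mu_n^3\sim\log n$, or equivalently $mu_n^2\sim c_\sigma(\log n)^{2/3}$.

Take $T_n:=(n!)^7$ for the first statement and $T_n:=(n!)^{-7}$ for the second. Set
\[
s_n:=n^{-6}T_n,\quad t_n:=s_n+T_n,\qquad y_n:=\sigma^2s_n^{2/3},\quad w_n:=\sigma^2u_nT_n^{2/3},\quad x_n:=y_n+w_n.
\]
In both cases $\log|\log t_n|\sim\log n$, so
\begin{equation}\label{eq:level}
mu_n^2T_n^{1/3}\sim c_\sigma\phi(t_n),\qquad\sqrt{x_n}=O\big(T_n^{1/3}(\log n)^{1/6}\big)=o(\phi(t_n)).
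\end{equation}
Passing through the point $(w_n,s_n)$ in \eqref{eq:comp} gives $\sigma\B(x_n)+\cl(x_n,0;0,t_n)\ge U_n+V_n$, where
\[
U_n:=\sigma\B(y_n)+\cl(x_n,0;w_n,s_n),\qquad V_n:=\sigma[\B(x_n)-\B(y_n)]+\cl(w_n,s_n;0,t_n).
\]

\smallskip
\noindent\textbf{Step 2: $U_n$ is negligible.} By \ref{F:one}, $U_n\eqd s_n^{1/3}(\sqrt2\,\sigma^2G+\chi-\sigma^4)$. Hence $T_n^{-1/3}\Ex|U_n|\le\Con n^{-2}$. This is summable, so $T_n^{-1/3}U_n\to0$ almost surely.

\smallskip
\noindent\textbf{Step 3: $V_n$ is large infinitely often.} By \ref{F:one} again,
\[
V_n\eqd T_n^{1/3}\big(\sigma^2\sqrt{2u_n}\,G+\chi-\sigma^4u_n^2\big).
\]
On the event defining $q(u_n)$, the bracket is at least $4\sigma^4u_n^2+u_n^2-\sigma^4u_n^2=mu_n^2$. Thus
\[
\Pr\big(V_n\ge mu_n^2T_n^{1/3}\big)\ge1/n.
\]
The variable $V_n$ uses the landscape only on the first of the following intervals, and the increments of $\B$ only on the second:
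\[
(s_n,t_n)\subset\big(n^{-6}T_n,\,2T_n\big),\qquad(y_n,x_n)\subset\big(\sigma^2n^{-4}T_n^{2/3},\,2\sigma^2u_nT_n^{2/3}\big).
\]
We have $T_n/T_{n-1}=n^{\pm7}$, while $n^7>2n^6$ and $n^{14/3}>2n^4u_n$ for large $n$. So, from some index on, each of the two families of intervals is pairwise disjoint, and the $V_n$ are independent. By the second Borel--Cantelli lemma, almost surely $V_n\ge mu_n^2T_n^{1/3}$ infinitely often. Together with Step 2 and \eqref{eq:level}, this proves the proposition.
\end{proof}

\section{Proof of main results}\label{sec:main}

Write $\cl'(x,s;y,t):=\cl(x,1+s;y,1+t)$. By \ref{F:ind}, this is again a directed landscape.

\subsection{Long-time LIL: proof of Theorems \ref{thm:longa} and \ref{thm:longb}}
Let $\h_0$ be as in Theorem~\ref{thm:longa}. Proposition~\ref{prop:upper}(a) with $\sigma=0$ bounds the limsup above by $c_0=(3/4)^{2/3}$. For the reverse inequality, pick $z$ with $\h_0(z)>-\infty$. By \eqref{eq:comp},
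\[
\h_{1+t}(0)\ge\h_0(z)+\cl(z,0;0,1)+\cl'(0,0;0,t).
\]
The first two terms do not depend on $t$, and $\phi(1+t)\sim\phi(t)\to\infty$. So Proposition~\ref{prop:lower}, applied to $\cl'$ with $\sigma=0$, bounds the limsup below by $c_0$. Neither null set depends on $\h_0$, and Theorem~\ref{thm:longa} follows.

If $\h_0=\sigma\B$, then $\h_{t_n}(0)\ge\sigma\B(x_n)+\cl(x_n,0;0,t_n)$. Theorem~\ref{thm:longb} is therefore immediate from Propositions~\ref{prop:upper}(a) and~\ref{prop:lower}.\qed

\subsection{Short-time LIL: proof of Theorem \ref{thm:short}}
Let $\g$ be the KPZ fixed point driven by $\cl$ and started from $\B$, and put $W(y):=\g_1(y)-\g_1(0)$. By \ref{F:stat}, $W$ has the law of $\B$. By \ref{F:ind}, it is independent of the restriction of $\cl'$ to $[0,\infty)$. The almost sure events of Section~\ref{sec:bounds} are determined by $\B$ and the restriction of $\cl$ to $[0,\infty)$. Hence Propositions~\ref{prop:upper} and~\ref{prop:lower} hold with $(W,\cl')$ in place of $(\B,\cl)$. We use them with $\sigma=1$.

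Let $\h_0$ be subparabolic, and put $F(y):=\h_1(y)-\h_1(0)$. By \eqref{eq:comp},
\begin{equation}\label{eq:restart}
\h_{1+\e}(0)-\h_1(0)=\sup_{y\in\R}\{F(y)+\cl'(y,0;0,\e)\}.
\end{equation}
The right side is the height at the origin, at time $\e$, of the KPZ fixed point driven by $\cl'$ and started from $F$. Proposition~\ref{prop:compare} gives
\begin{equation}\label{eq:FW}
|F(y)-W(y)|\le K\sqrt{|y|}\qquad\text{for all }|y|\le1.
\end{equation}

\smallskip
\noindent\textit{Upper bound.} Almost surely $W(y)/y^2$ is bounded on $|y|\ge1$. Combining this with \eqref{eq:global} and \eqref{eq:FW}, and enlarging $K$, we get $F(y)\le W(y)+K(\sqrt{|y|}+y^2)$ for all $y\in\R$. By \eqref{eq:restart} and Proposition~\ref{prop:upper}(b),
\[
\limsup_{\e\downarrow0}\frac{\h_{1+\e}(0)-\h_1(0)}{\phi(\e)}\le c_1.
\]

\smallskip
\noindent\textit{Lower bound.} Take $t_n\to0$ and $x_n$ from Proposition~\ref{prop:lower}. Since $\sqrt{x_n}=o(\phi(t_n))$, we have $x_n\to0$. For large $n$, \eqref{eq:restart} and \eqref{eq:FW} then give
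\[
\frac{\h_{1+t_n}(0)-\h_1(0)}{\phi(t_n)}\ge\frac{W(x_n)+\cl'(x_n,0;0,t_n)}{\phi(t_n)}-\frac{K\sqrt{x_n}}{\phi(t_n)}.
\]
The last term tends to $0$, so the limsup of the right side is at least $c_1=(3/2)^{2/3}$.

None of the null sets used depends on $\h_0$, and Theorem~\ref{thm:short} follows.\qed

\end{document}
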